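# Fibered jointly primitive knots and their surgery duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Hoffman and Licata proved that a framed knot is longitudinally jointly primitive exactly when its surgery dual is a $(1,2)$–knot in a lens space. They asked whether this remains true when the presenting surface is required to be a fiber. We show that the surface can always be chosen to be homologically fibered, determine the bridge positions that correspond to actual fibers, and answer the question in the negative. The counterexamples include hyperbolic doubly primitive knots with a surgery to any prescribed lens space of finite order at least four.

## 1. Introduction

Dunfield, Hoffman and Licata [DHL] found asymmetric hyperbolic manifolds with two lens space fillings. These lie outside the doubly primitive construction of Berge [Be], which produces exactly the surgery duals of $(1,1)$–knots. To account for them, Baker, Hoffman and Licata introduced *longitudinally jointly primitive* (LJP) presentations, which place a knot on a twice-punctured torus $\Sigma$. Their main theorem is the following.

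**Theorem** ([BHL]). *A framed knot is LJP precisely when its surgery dual is a $(1,2)$–knot in a lens space.*

In their principal families of examples $\Sigma$ is a fiber. They ask in [BHL, §2.2] whether every LJP knot has a fibered LJP presentation, and note that this is unclear even for doubly primitive knots. We know of no earlier work on the question.

We first show that the equivalence can be strengthened in this way at the level of homology.

**Theorem A.** *A framed knot has a homologically fibered LJP presentation if and only if its surgery dual is a $(1,2)$–knot in a lens space.*

Next we give the fibered form of the equivalence. LJP presentations correspond to $(1,2)$–positions of the dual with a *marking*, which is a pair of curves on the bridge torus. The *straight* markings of Definition 2.3 exhibit the dual as a torus knot and a core, joined through a two-string braid in a thickened annulus.

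**Theorem B.** *A framed knot has a fibered LJP presentation if and only if its surgery dual has a $(1,2)$–position in a lens space with a straight marking.*

Our main result answers the question.

**Theorem C.** *Let $L$ be a lens space whose fundamental group has finite order $p\geq 1$.*

1. *There is a hyperbolic LJP knot with framed surgery $L$ that has no fibered LJP presentation.*
2. *If $p\geq4$, there are infinitely many hyperbolic doubly primitive knots with framed surgery $L$ that have no fibered LJP presentation.*

Doubly primitive knots are LJP [BHL]. So the word "homologically" cannot be removed from Theorem A, even for duals of $(1,1)$–knots. We do not settle the narrower question in which the knot itself must also lie in a lens space; see §4.3.

### 1.1. Overview

Section 2 proves Theorems A and B. The key step is Lemma 2.4: a curve on a fiber is jointly primitive exactly when some arc between the two boundary components crosses the curve and its image a total of once. This bounds the distance of the associated bridge torus, and Theorem C(1) follows from a theorem of Tomova [Tom].

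Distance cannot give Theorem C(2), since a $(1,1)$–knot has perturbed $(1,2)$–positions. Section 3 gives an obstruction that involves no bridge surface. Three surgeries reduce a fibered presentation to a lens space, and this forces a sequence of Casson–Gordon signatures to have bounded third differences. Section 4 constructs $(1,1)$–knots that violate the bound. Bounds on signature defects have been used before to rule out simple descriptions of $3$–manifolds, notably by Cha [Ch].

## 2. Jointly primitive presentations

Manifolds are oriented and homology is integral. A lens space is a closed manifold with a genus one Heegaard splitting. For a framed knot $K\subset Y$, write $K^*\subset Y^*$ for its surgery dual.

We recall the definitions of [BHL]. Let $\Sigma$ be a twice-punctured torus properly embedded in the exterior of a link $C_0\cup C_1\subset Y$, with one boundary component on each $\partial\mathcal N(C_i)$. Suppose that $K$ is a non-separating curve in $\Sigma$ with the surface framing. Cutting the link exterior along $\Sigma$ gives a manifold $H$ whose boundary contains copies $K_\pm\subset\Sigma_\pm$ of $K\subset\Sigma$.

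This is a *jointly primitive presentation* if $H$ is a handlebody with disjoint meridian disks $D_\pm$ such that $D_\pm$ crosses $K_\pm$ once and misses $K_\mp$. The presentation is

- *longitudinal* if $\partial\Sigma$ meets $\partial\mathcal N(C_1)$ in a longitude;
- *fibered* if $(H,\Sigma_+,\Sigma_-)$ is a product;
- *homologically fibered* if both inclusions $\Sigma_\pm\to H$ induce isomorphisms on homology.

The last term follows Goda and Sakasai [GS]. No condition is placed on the slope of $\partial\Sigma$ along $C_0$.

### 2.1. LJP presentations and marked positions correspond

Let $L=V\cup_TV'$ be a genus one splitting, and let $J$ be a knot in $(1,2)$–position. Name its arcs $a,b,c,d$ in cyclic order, with $a,c\subset V$. Bridge disks are understood to meet $J$ only in their own arc. The *shadow* of a bridge disk is its intersection with $T$.

**Definition 2.1.** A *marking* is a pair of disjoint essential curves $\kappa_0,\kappa_1\subset T$ missing $J$ such that:

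- the annuli $A_+$ and $A_-$ into which they cut $T$ contain $\partial b$ and $\partial d$, respectively;
- $a$ and $c$ have disjoint bridge disks whose shadows each miss $\kappa_0$ and cross $\kappa_1$ once.

Since the two shadows are just disjoint arcs in a torus, every $(1,2)$–position has markings of every slope. The next lemma records the construction in the proof of the theorem of [BHL].

**Lemma 2.2.** *Each LJP presentation of $K$ gives a marked $(1,2)$–position of $K^*$, and each marked position arises in this way. Under this correspondence $H=V'\setminus\mathcal N(b\cup d)$. The surfaces $\Sigma_+$ and $\Sigma_-$ are $A_+$ tubed along $b$ and $A_-$ tubed along $d$, and $K_\pm$ are meridians of $b$ and $d$.*

*Proof.* Begin with an LJP presentation. Attaching $2$–handles to $H$ along $K_\pm$ gives a solid torus $V'$ in which the cocores $b,d$ are trivial. The surgery turns $\Sigma$ into an annulus $A$. The complement of $V'$ is the solid torus
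$$V=\mathcal N(C_0)\cup(A\times I)\cup\mathcal N(C_1),$$
which meets $K^*$ in two $I$–fibers $a,c$. Let $\kappa_i$ be the core of the annulus $T\cap\mathcal N(C_i)$. Since $A$ is longitudinal along $C_1$, disjoint arcs in $A$ from the two punctures to $\partial\mathcal N(C_1)$ give the required bridge disks.

Conversely, given a marking, decompose $V$ as above, with $C_0$ its core and $C_1$ a push-in of $\kappa_1$. An isotopy of $T$ preserving the $\kappa_i$ shrinks the two shadows to short arcs across $\kappa_1$. We may therefore take $a$ and $c$ to be $I$–fibers.

The tubes around $a,b,c,d$ divide $\partial\mathcal N(K)\subset Y$ into four longitudinal annuli. Hence the union of $\mathcal N(K)$ and $(A\times I)\setminus\mathcal N(a\cup c)$ is a product $\Sigma\times I$ with the stated ends. Bridge disks for $b$ and $d$ serve as $D_\pm$. ∎

Lemma 2.2 describes $(H,\Sigma_+,\Sigma_-)$ without reference to the integral surgery on $K^*$ that returns $Y$. Thus *the existence of a fibered LJP presentation depends only on the knot $K^*\subset Y^*$*.

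### 2.2. Homologically fibered presentations

*Proof of Theorem A.* One direction is contained in Lemma 2.2. For the other, choose a marking in which $\kappa_0$ is a longitude of $V'$. Since $H_1(H)/\langle K_+,K_-\rangle=H_1(V')$, the classes $K_+,K_-,\kappa_0$ form a basis of $H_1(H)$.

Choose a curve $\ell\subset\Sigma_+$ crossing $K_+$ once. Then $K_+,\kappa_0,\ell$ form a basis of $H_1(\Sigma_+)$. So $H_1(\Sigma_+)\to H_1(H)$ is an isomorphism if the coefficient $n$ of $K_-$ in $\ell$ equals $1$.

Let $\gamma\subset T$ bound a regular neighborhood of the shadow of $a$. A Dehn twist along $\gamma$ fixes both shadows, so it takes markings to markings. In $H_1(\partial H)$ we have $[\gamma]=\pm K_+\pm K_-$. Hence the twist fixes the classes $K_+$ and $\kappa_0$ and adds $\pm[\gamma]$ to $\ell$. This changes $n$ by $\pm1$, and a suitable power of the twist gives $n=1$.

Then $H_*(H,\Sigma_+)=0$. Poincaré–Lefschetz duality gives $H_*(H,\Sigma_-)=0$. ∎

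### 2.3. Fibered presentations

**Definition 2.3.** A marking is *straight* if the following hold, possibly after exchanging $(b,A_+)$ with $(d,A_-)$.

1. The arc $b$ has a bridge disk whose shadow $e$ crosses each of $\kappa_0$ and $\kappa_1$ once.
2. The arc $d$ is a core arc of $V'$ based on the disk $D=A_-\setminus\mathcal N(e)$. That is, the complement in $V'$ of a regular neighborhood of $d\cup D$ is a collar of $T\setminus D$.

**Lemma 2.4.** *Let $K_+$ and $K_-$ be non-separating curves in a twice-punctured torus $\Sigma$. The curves $K_+\times\{1\}$ and $K_-\times\{0\}$ are jointly primitive in $\Sigma\times I$ if and only if, after isotopies of $K_\pm$, some arc $\delta$ joining the two components of $\partial\Sigma$ crosses one of them once and misses the other.*

*Proof.* Suppose that $\delta$ crosses $K_+$ once and misses $K_-$. Put $D_+=\delta\times I$. An arc in $\Sigma\setminus\delta$ crossing $K_-$ once gives a second disk. Sliding it over $D_+$ removes its intersections with $K_+\times\{1\}$ and produces $D_-$.

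Now suppose that the curves are jointly primitive, and put them in minimal position in $\Sigma$. We argue as Hedden does for Floer simple $(1,1)$–knots [He]. The triple $(\Sigma,K_+,K_-)$ is a sutured Heegaard diagram of a solid torus with two essential sutures. It is admissible because the solid torus has $H_2=0$. Capping off $\partial\Sigma$ with two marked disks gives a genus one diagram of the filling along the sutures. It follows that each suture winds $P=|K_+\cdot K_-|$ times around the solid torus.

The sutured Floer homology of this solid torus has rank $P$; see [J2] for $P>0$ and [J1] for the non-taut case $P=0$. The differential of our diagram counts bigons, and there are none. Hence $|K_+\cap K_-|=P$.

If $P=0$, the curves are disjoint. They are not parallel in $\Sigma$, since $H_2=0$. So their union separates the two components of $\partial\Sigma$, and $\delta$ exists.

If $P>0$, the curves cut the capped-off torus into $P$ parallelograms, and the marked points define a simple knot in a lens space of order $P$. With the first point fixed, the $P$ choices of parallelogram for the second give the $P$ homology classes bijectively. Moving across a single edge gives the cores of the two Heegaard solid tori, with either orientation.

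Our knot has solid torus exterior. By the uniqueness of the Heegaard torus [BO], it is isotopic to one of these cores. So the marked points lie in parallelograms that share an edge, and this gives $\delta$. ∎

*Proof of Theorem B.* We show that an LJP presentation is fibered exactly when its marking is straight.

A bridge disk as in Definition 2.3(1) crosses each $\kappa_i$ once, so it is a product disk in $H$. Cutting along it leaves a copy of $V'\setminus\mathcal N(d)$, and turns $\Sigma_-$ into $D$ tubed along $d$. Condition (2) says exactly that the result is a product on this once-punctured torus.

A sutured manifold is a product if and only if it becomes one when cut along a product disk. So straight markings give fibered presentations. Conversely, in a fibered presentation the disk $\delta\times I$ of Lemma 2.4 satisfies (1), and (2) follows. ∎

### 2.4. Bridge distance

The *distance* of a bridge torus is the distance, in the curve graph of the punctured torus, between the boundaries of compressing disks on its two sides.

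**Corollary 2.5.** *A $(1,2)$–position with a straight marking has distance at most $3$.*

*Proof.* In the following list of essential curves, consecutive ones are disjoint:

- the boundary of a neighborhood of the shadow of $a$;
- the curve $\kappa_0$;
- a boundary component of a neighborhood of $\kappa_0\cup e$;
- the boundary of a thinner neighborhood of $e$.

The first bounds a compressing disk in $V$ and the last bounds one in $V'$. ∎

We use three results about knots $J$ in a closed irreducible manifold.

- Every manifold with a genus one splitting contains knots with $(1,2)$–positions of arbitrarily large distance [IS].
- A knot with a bridge surface of distance at least $3$ is hyperbolic [BS].
- Let $T,T'$ be bridge surfaces for $J$. Then either $T'$ is obtained from $T$ by stabilizations, meridional stabilizations, perturbations and isotopy, or $T$ has distance at most $2-\chi(T'\setminus J)$ [Tom]. If $J$ is a two-bridge knot, one assumes that $J$ is not removable with respect to $T'$.

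*Proof of Theorem C(1).* Take $J\subset L$ with a $(1,2)$–position $T$ of distance at least $7$. It is hyperbolic. It is not a two-bridge knot, by Tomova's theorem applied to a two-bridge sphere.

Each of the three operations in that theorem raises the genus, or keeps the genus and raises the number of punctures. Since $2-\chi(T'\setminus J)=6$ for any $(1,2)$–position $T'$, every such position is isotopic to $T$. By Corollary 2.5 none has a straight marking. So the dual of any integral surgery on $J$ is LJP, and by Theorem B it has no fibered LJP presentation. ∎

## 3. Signatures and Dehn surgery

### 3.1. Casson–Gordon signatures

For a closed $3$–manifold $Y$ and a character $\chi\colon H_1(Y)\to\mathbb Q/\mathbb Z$, let $\rho(Y,\chi)$ be the Casson–Gordon signature [CG1, CG2]. When $\chi$ extends over a $4$–manifold bounded by $Y$, this is the difference between the twisted and ordinary signatures of that manifold. Overall signs will not matter. Write $\{x\}$ for the fractional part of $x$ and set
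$$Q(x)=\{x\}(1-\{x\}).$$
We need three facts.

**(S1)** The invariant is additive under connected sum. It vanishes for the trivial character and on $S^1\times S^2$. Integral surgery along a curve on which $\chi$ vanishes changes $\rho$ by at most $2$, since both intersection forms of the $2$–handle cobordism have rank at most one.

**(S2)** Suppose that $\chi$ takes the appropriate Heegaard core of $L(v,u)$ to $r/v$, with $0\le r\le v$. The lattice point formula of [CG2] gives, with an error of at most $2$,
$$\rho(L(v,u),\chi)\approx\pm4\sum_{j=1}^{r}\Big(\Big\{\frac{ju}{v}\Big\}-\frac12\Big).$$
In our application the two cores have the same image, so the choice of core is immaterial.

**(S3)** Fix a link in $S^3$. Let $Y$ be the result of surgery with integer framings $f_i$, and let $\chi$ take the meridians to $\theta_i$. Then
$$\rho(Y,\chi)=\pm2\sum_i f_i\,Q(\theta_i)+O(1),$$
where the error is bounded independently of the framings and of $\chi$.

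To obtain (S3), suppose first that all $\theta_i\in(0,1)$. The surgery formula of Cimasoni and Florens [CF], in the generality proved by Toffoli [Tof], reads
$$\pm\rho(Y,\chi)=\sigma(\theta)-\sum_{i<j}\Lambda_{ij}-\operatorname{sign}\Lambda+2\sum_{i,j}\theta_i(1-\theta_j)\Lambda_{ij}.$$
Here $\Lambda$ is the linking matrix. The term $\sigma$ is the multivariable signature of the link, which is the signature of a matrix of fixed size. So everything is bounded except the diagonal terms of the last sum. A component with $\theta_i=0$ may be deleted by surgery along its meridian, at a cost of at most $2$ by (S1).

### 3.2. An obstruction to fibered presentations

For a sequence $F_0,\dots,F_w$ with $w\geq 3$, put
$$\|F\|=\max_{0\le k\le w-3}\big|F_{k+3}-3F_{k+2}+3F_{k+1}-F_k\big|.$$
This seminorm vanishes exactly on polynomials in $k$ of degree at most two.

**Theorem 3.1.** *There is a universal constant $c_0$ with the following property. Suppose that $K\subset Y$ has a fibered jointly primitive presentation with link $C_0\cup C_1$, and that the meridian of $K$ is null-homologous in $Y\setminus K$. Then*
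$$\Gamma=H_1(Y)/\langle C_0,C_1\rangle$$
*is generated by $K$.*

*Suppose further that $w\geq4$ and that $\Gamma$ is infinite or has order $w$. Let $\chi_k$ be the character of $\Gamma$ with $\chi_k(K)=k/w$. Then the sequence $F_k=\rho(Y,\chi_k)$ satisfies $\|F\|\le c_0$.*

*Proof.* Let $\phi$ be the monodromy. By Lemma 2.4, after reversing the direction of the fibration if necessary, there is an arc $\delta$ between the boundary components of $\Sigma$ that misses $K$ and crosses $\phi(K)$ once.

Fill the exterior of $C_0\cup C_1$ along $\partial\Sigma$. The result is a torus bundle $Z$, in which the cores of the fillings are two sections. Let $A$ be the action of its monodromy on $H_1(T^2)$. Extend $\delta$ to an arc between the two fixed points, and set
$$s=[\phi(\delta)-\delta],\qquad K'=AK$$
in $H_1(T^2)$. Then $s\cdot K'=\delta\cdot K-\delta\cdot\phi(K)=\pm1$, so $s,K'$ is a basis. Write
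$$As=us+vK'.$$
Since $\det A=1$, the coefficient of $K'$ in $K=A^{-1}K'$ is $u$.

*The group $\Gamma$.* Let $m$ be the meridian of $K$. Since $m$ is null-homologous, $\Gamma$ is the quotient of $H_1(Z\setminus K)$ by the two sections. The group $H_1(Z\setminus K)$ is generated by $H_1(T^2)$, the class $m$, and one section, with relations
$$A\xi-\xi=\pm(\xi\cdot K)\,m\qquad\text{for }\xi\in H_1(T^2).$$
The rectangle $\delta\times I$ misses $K$, so the two sections differ by $\pm s$. A class dual to $K$ eliminates the generator $m$, and we get
$$\Gamma=H_1(T^2)/\langle s,\,K'-K\rangle\cong\mathbb Z/(u-1),$$
generated by $K=K'$. As $m=0$ in $\Gamma$, we also have $A\xi=\xi$ in $\Gamma$ for every $\xi$. Taking $\xi=s$ shows that $u-1$ divides $v$.

*Reduction to a lens space.* Perform surface-framed surgery on two curves in $\Sigma$ parallel to its boundary components. The result is the connected sum of $Z$ with two lens spaces, whose first homology groups are generated by $C_0$ and $C_1$. The character $\chi_k$ vanishes on the surgery curves and on these two summands.

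Next perform surface-framed surgery on a curve of class $s$ in a fiber of $Z$. Again $\chi_k(s)=0$. This turns $Z$ into $L'\#(S^1\times S^2)$, where $L'$ has Heegaard diagram $(T^2;s,As)$. By (S1),
$$|F_k-\rho(L',\chi_k)|\le6.$$
If $v=0$, then $L'=S^1\times S^2$ and we are done. This covers the case in which $\Gamma$ is infinite.

*The lattice count.* Now assume $v\ne0$, so that $w=|u-1|$. The Heegaard cores of $L'$ are $K'$ and $AK'$, and $\chi_k$ takes both to $k/w$. Replace $u$ and $v$ by their absolute values, which can change only the overall sign of $\rho$. Then $L'=L(v,u)$ with $u=w\pm1$, and (S2) applies with $r=kv/w$.

Up to a quadratic polynomial in $k$, the sum in (S2) is the negative of
$$\sum_{j=1}^r\Big\lfloor\frac{ju}{v}\Big\rfloor=\sum_{i=1}^{n}\Big(r+1-\Big\lceil\frac{iv}{u}\Big\rceil\Big)=n(r+1)-\frac vu\cdot\frac{n(n+1)}2-\sum_{i=1}^n\varepsilon_i .$$
Here $n=\lfloor ku/w\rfloor$, and $\varepsilon_i=\lceil iv/u\rceil-iv/u\in[0,1)$ does not depend on $k$.

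For $0<k<w$ we have $n=k$ if $u=w+1$, and $n=k-1$ if $u=w-1$. Using the same expression for $n$ at $k=0$ and $k=w$ changes the right-hand side by at most $1$.

So $F_k$ is the sum of a quadratic polynomial, a sequence whose consecutive terms differ by at most $4$, and a universally bounded sequence. This bounds $\|F\|$. ∎

## 4. Some families of doubly primitive knots

### 4.1. The construction

Fix a lens space $L$ of finite order $p\geq4$. Let $S$ be its Heegaard torus with two points removed, and let $\mu\in H_1(S)$ be a loop around one of them. Choose meridians $\alpha,\beta$ of the two solid tori that miss a disk $D_0$ containing both punctures. Then
$$G=H_1(S)/\langle\alpha,\beta\rangle=\mathbb Z\mu\oplus\mathbb Z/p .$$

Let $\mathcal I$ be the group of mapping classes of $S$ that act trivially on $H_1(S)$. These become trivial on the closed torus. So for $f,f'\in\mathcal I$, the pair $(f\alpha,f'\beta)$ is a doubly pointed diagram of a $(1,1)$–knot in $L$. Its exterior has first homology $G$ and meridian $\mu$. The knot is null-homologous, because $\mu$ generates an infinite cyclic summand of $G$.

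Given an oriented non-separating curve $\gamma\subset S$, slide it across a puncture on either side to obtain curves $\gamma^\pm$ with $[\gamma^\pm]=[\gamma]\pm\mu$. Writing $\tau$ for a Dehn twist, set
$$f_{\gamma,N}=\tau_{\gamma^+}^{N}\,\tau_\gamma^{-2N}\,\tau_{\gamma^-}^{N}.$$
The three curves have the same algebraic intersection with every class in $H_1(S)$, and $[\gamma^+]-2[\gamma]+[\gamma^-]=0$. Hence $f_{\gamma,N}\in\mathcal I$.

Let $\gamma_1=\alpha^+$, whose class in $G$ is $\mu$. Let $\gamma_2$ be a curve that misses $D_0$ and crosses $\alpha$ once. Its class $t\in G$ generates $\mathbb Z/p$. For positive integers $R,N$, put
$$\alpha_{R,N}=f_{\gamma_1,N}\,f_{\gamma_2,RN}\,(\alpha).$$
A power of $\tau_\gamma$ moves $\alpha$ a distance at most $2d(\alpha,\gamma)$ in the curve graph. So the curves $\alpha_{R,N}$ lie in a bounded set.

The group $\mathcal I$ contains a pseudo-Anosov map, by Thurston's construction [Th] applied to two filling separating curves. Such a map has unbounded orbits in the curve graph [MM]. We may therefore fix $\beta'\in\mathcal I\beta$ at distance at least $5$ from every $\alpha_{R,N}$.

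Let $J_{R,N}\subset L$ be the knot with diagram $(\alpha_{R,N},\beta')$. In a solid torus with one trivial arc, every compressing disk can be made disjoint from the meridian disk that misses the arc [Sa]. So this $(1,1)$–position has distance at least $3$, and $J_{R,N}$ is hyperbolic [BS].

Let $Y_{R,N}$ be the result of $0$–surgery on $J_{R,N}$, and let $K_{R,N}$ be the dual framed knot. It is doubly primitive [Be], and its meridian is null-homologous in its exterior. We have $H_1(Y_{R,N})=G$, and we orient $K_{R,N}$ so that its class is $\mu$.

For a character $\chi$ of $G$, write $x=\chi(\mu)$ and $y=\chi(t)$, and define
$$h_1(\chi)=Q(2x)-2Q(x),\qquad h_2(\chi)=Q(y+x)-2Q(y)+Q(y-x).$$

**Lemma 4.1.** *There are numbers $\lambda_{R,N}$, independent of $\chi$, such that*
$$\rho(Y_{R,N},\chi)=\pm2N\big(h_1(\chi)+Rh_2(\chi)\big)+\lambda_{R,N}\,Q(x)+O(1),$$
*where the error is bounded independently of $R$, $N$ and $\chi$.*

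*Proof.* Start with the knot $J$ with diagram $(\alpha,\beta')$ and a fixed integral surgery description of $L$. Place the six twisting curves on separate parallel copies of $S$. The $j$th power of a twist is produced by surface-framed surgery on its curve together with surgery of framing $\pm j$ on a small meridian circle, with the same sign convention for all six curves. Thus every $Y_{R,N}$ is an integral surgery on one fixed link. Only the framings of $J$ and of the six small circles vary.

Up to sign, the meridian of a small circle is homologous to a surface push-off of its twisting curve. This push-off still represents the original class of that curve in $G$. Indeed, each twist in a block $f_{\gamma,N}$ fixes the classes of $\gamma$ and $\gamma^\pm$, and each complete block lies in $\mathcal I$.

The six classes are $2\mu,\mu,0$ and $t+\mu,t,t-\mu$. Their exponents are $N,-2N,N$ and $RN,-2RN,RN$. Now apply (S3). The framing of $J$ contributes the multiple of $Q(x)$. ∎

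### 4.2. Proof of Theorem C(2)

Suppose that $K_{R,N}$ has a fibered LJP presentation. Since $\Sigma$ is longitudinal along $C_1$, the class of $C_1$ is a multiple of that of $C_0$. So $\Gamma=G/\langle C_0\rangle$.

Write $[C_0]=n\mu+t'$ with $t'\in\mathbb Z/p$. By Theorem 3.1, $\mu$ generates $\Gamma$, so $t'$ generates $\mathbb Z/p$. If $n\neq0$, then $\Gamma$ has order $|n|p$. If $n=0$, then $\Gamma=\mathbb Z\mu$. Theorem 3.1 therefore applies to one of the following sequences of characters $\chi_k=(x,y)$, where $0\le k\le w$:

- **(a)** $\chi_k=(k/w,\ jk/p)$, with $w$ a positive multiple of $p$ and $j$ a unit modulo $p$;
- **(b)** $\chi_k=(k/4,\ 0)$, with $w=4$.

This list does not depend on $R$ or $N$. In every case $w\geq4$, and there are finitely many sequences for each $w$. For a function $h$ of characters and a sequence $\mathcal X$ in the list, let $\|h\|_{\mathcal X}$ denote the seminorm of $k\mapsto h(\chi_k)$. Note that $\|Q(x)\|_{\mathcal X}=0$.

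**Claim.** *There are $R\geq1$ and $\epsilon>0$ such that $\|h_1+Rh_2\|_{\mathcal X}\geq\epsilon$ for every $\mathcal X$ in the list.*

We first treat long sequences. The function $h_1$ is Lipschitz in $x$ and independent of $y$, so $\|h_1\|_{\mathcal X}\to0$ as $w\to\infty$.

For $h_2$, consider $p+3$ consecutive indices near $w/2$. As $w\to\infty$, the values $h_2(\chi_k)$ at these indices approach those of the periodic sequence $h_2(\tfrac12,jk/p)$. That sequence is not constant, because
$$h_2(\tfrac12,0)=\tfrac12,\qquad h_2(\tfrac12,\tfrac1p)=\tfrac12-\tfrac2p .$$
A non-constant periodic sequence has a non-zero third difference, and there are only finitely many $j$. Hence there are $w_0$ and $\epsilon_0>0$ such that $\|h_1+Rh_2\|_{\mathcal X}\geq\epsilon_0$ whenever $w\geq w_0$ and $R\geq1$.

Finitely many sequences have $w<w_0$, and for each of them $\|h_1\|_{\mathcal X}>0$. Otherwise $Q(2k/w)$ would be a quadratic polynomial in $k$ vanishing at $0$ and $w$, and so a multiple of $Q(k/w)$. But the ratio
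$$\frac{Q(2x)}{Q(x)}=\frac{2(1-2x)}{1-x}$$
is strictly decreasing on $(0,\tfrac12]$, an interval containing both $1/w$ and $2/w$.

So for each of these sequences, $\|h_1+Rh_2\|_{\mathcal X}$ vanishes for at most one value of $R$. Choosing $R$ to avoid these values proves the claim.

With this $R$, Lemma 4.1 gives a constant $c_1$ such that
$$\|\rho(Y_{R,N},\cdot)\|_{\mathcal X}\geq2N\epsilon-c_1$$
for all $N$ and all $\mathcal X$ in the list. For large $N$ this exceeds $c_0$, contradicting Theorem 3.1. Thus $K_{R,N}$ has no fibered LJP presentation once $N$ is large.

Applied to the sequence (b), the same inequality shows that the manifolds $Y_{R,N}$ have unbounded signatures at characters of order dividing four. So infinitely many of the knots are distinct. ∎

### 4.3. Connections and questions

By the observation after Lemma 2.2, Theorem C(2) holds for the dual of every integral surgery on $J_{R,N}$, with $R$ and $N$ as above. In particular, there are counterexamples in rational homology spheres.

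The hypothesis $p\geq4$ guarantees that $\Gamma$ has enough characters for Theorem 3.1 to impose a condition. For $p\le3$ we obtain only the examples of Theorem C(1).

Our constructions give no control over whether the knot itself lies in a lens space. That case remains open, and it includes the Berge knots in $S^3$ and the knots of [BHL, Appendix B].

**Question 4.2.** *Does every LJP knot in a lens space have a fibered LJP presentation?*
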